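\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\bL{\mathbb{L}}
\newcommand\bR{\mathbb{R}}
\newcommand\bW{\mathbb{W}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}

\begin{document}

\title[A short proof of It\^o's formula]
{A short proof of It\^o's formula for the $L_{p}$-norm
by polynomial mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's theorem on the $L_{p}$-continuity
of $W^{1}_{p}$-valued processes with stochastic differentials in
divergence form and on It\^o's formula for their $L_{p}$-norm.
A single approximation, by a mollifier with polynomial kernel,
reduces the theorem to the classical It\^o formula.
\end{abstract}

\maketitle

\section{Introduction}

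Throughout the paper $w^{1}_{t},w^{2}_{t},\dots$ are independent real
Wiener processes relative to a filtration $\{\cF_{t},t\geq0\}$ on a
complete probability space $(\Omega,\cF,P)$. Each $\cF_{t}$ contains
all null sets, and $\cP$ stands for the predictable $\sigma$-field.
Solutions of SPDEs in divergence form are processes whose values are
distributions on $\bR^{d}$ and which satisfy
\begin{equation}\label{eq}
du_{t}=(D_{i}f^{i}_{t}+f^{0}_{t})\,dt+g^{k}_{t}\,dw^{k}_{t}.
\end{equation}
Here $D_{i}=\partial/\partial x^{i}$, and we sum over $i=1,\dots,d$
and $k=1,2,\dots$. Krylov \cite{Kr10} considered the case in which
$p\geq2$, $u$ is $W^{1}_{p}$-valued, and $f^{j},g$ are $L_{p}$-valued.
He proved that $u_{t}$ is continuous in $L_{p}$, established It\^o's
formula for $\|u_{t}\|^{p}_{L_{p}}$, and estimated
$E\sup_{t}\|u_{t}\|^{p}_{L_{p}}$. Our purpose is to derive this
theorem, with the same hypotheses and conclusions, directly from
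It\^o's formula in a Euclidean space.

The proof in \cite{Kr10} has three stages. First, versions of the
integrals of $L_{p}$-valued processes are constructed that are
measurable in $(\omega,t,x)$ and continuous in $t$. Next, the case
$f^{1}=\dots=f^{d}=0$ is treated by mollifying, applying It\^o's
formula at each $x$, integrating in $x$ by the stochastic Fubini
theorem, and passing to the limit. A second mollification and a second
passage to the limit then take care of $D_{i}f^{i}$. Gy\"ongy and Wu
\cite{GW} adapt this method to processes with jumps. Mollification
followed by the pointwise formula is also used in
\cite[Appendix]{DHV}. The first two stages can be replaced with It\^o's
formula in UMD spaces \cite{BNVW}, but then the proof rests on the
theory of stochastic integration in Banach spaces.

We do without these two stages altogether. The observation is that
a mollifier with a \emph{polynomial} kernel, placed between two wide
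cut-off functions, has finite rank and yet commutes with $D_{i}$ up to
an operator of small norm in $L_{p}$. It therefore turns \eqref{eq}
into an equation of the same form, with nearby data, in a
finite-dimensional space of test functions. As a result, all our
stochastic integrals are real-valued, and we need no jointly measurable
versions, no stochastic Fubini theorem, and no localization.

The kernel is the one used by Landau \cite{La} to prove the Weierstrass
approximation theorem. Two steps are kept from \cite[Section 6]{Kr10}:
the way of estimating the supremum, attributed there to Pardoux, and
the application of this estimate to differences of approximations in
order to get continuity.

We close with some related proofs in other settings. For triples of
Hilbert spaces there is a short argument in \cite{Kr13}, which uses
resolvents and orthogonal projections. For solutions that belong to the
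$L_{2}$-theory, a formula for the $L_{p}$-norm can be deduced from the
Hilbert space one by truncating $|r|^{p}$, see \cite{DG}. Closest to us
in spirit is the work of Bawalia, Brze\'zniak, and Mohan
\cite[Lemma 1.9]{BBM}, who combine the finite-dimensional formula with
Galerkin type operators that are uniformly bounded in $L_{p}$. Their
result concerns solutions of a particular equation in a bounded domain,
with two derivatives in $L_{2}$, and does not cover \eqref{eq}.

\section{Main result}

Let $p\in[2,\infty)$ and let $\tau$ be a stopping time, possibly
infinite. We write $\|\cdot\|$ for the norm in
$L_{p}=L_{p}(\bR^{d})$, whether the functions take values in $\bR$,
in a Euclidean space, or in $\ell_{2}$. The Sobolev space $W^{1}_{p}$
has the norm $\|v\|+\|Dv\|$, where $Dv$ is the gradient of $v$. The
value of a distribution $h$ on
$\varphi\in C^{\infty}_{0}=C^{\infty}_{0}(\bR^{d})$ is $(h,\varphi)$.
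The letter $N$ stands for constants depending only on $d$ and $p$.
If $p=2$, then $|v|^{p-2}$ means~$1$.

By $\bL_{p}(\tau)$ and $\bW^{1}_{p}(\tau)$ we mean the spaces of
functions on $\{(\omega,t):0<t\leq\tau,\ t<\infty\}$, with values in
$L_{p}$ and $W^{1}_{p}$ respectively, which agree almost everywhere with
$\cP$-measurable ones and are summable to the power $p$ against
$P(d\omega)\,dt$. Equation \eqref{eq} is said to hold for $t\leq\tau$
if, for each $\varphi\in C^{\infty}_{0}$, almost surely for all
$t\geq0$
\begin{equation}\label{weak}
(u_{t\wedge\tau},\varphi)=(u_{0},\varphi)
+\int_{0}^{t\wedge\tau}(D_{i}f^{i}_{s}+f^{0}_{s},\varphi)\,ds
+\int_{0}^{t\wedge\tau}(g^{k}_{s},\varphi)\,dw^{k}_{s}.
\end{equation}

The following is Theorem 2.1 of \cite{Kr10}.

\begin{theorem}\label{main}
Let $u_{t}$, $0\leq t\leq\tau$, $t<\infty$, be a distribution-valued
process with $u_{0}\in L_{p}(\Omega,\cF_{0},L_{p})$ and
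$u\in\bW^{1}_{p}(\tau)$. Suppose that \eqref{eq} holds for $t\leq\tau$
with $f^{0},\dots,f^{d}\in\bL_{p}(\tau)$ and an $\ell_{2}$-valued
$g=(g^{k})\in\bL_{p}(\tau)$. Then, for an event $\Omega'$ with
$P(\Omega')=1$,

(i) the process $u_{t\wedge\tau}I_{\Omega'}$, $t\geq0$, takes values in
$L_{p}$ and, as such, is continuous and $\cF_{t}$-adapted;

(ii) on $\Omega'$, for all $t\geq0$,
\begin{multline}\label{ito}
\|u_{t\wedge\tau}\|^{p}=\|u_{0}\|^{p}
+p\int_{0}^{t\wedge\tau}\!\int_{\bR^{d}}
|u_{s}|^{p-2}u_{s}g^{k}_{s}\,dx\,dw^{k}_{s}\\
+p\int_{0}^{t\wedge\tau}\!\int_{\bR^{d}}|u_{s}|^{p-2}
\Big[u_{s}f^{0}_{s}-(p-1)f^{i}_{s}D_{i}u_{s}
+\frac{p-1}{2}|g_{s}|^{2}_{\ell_{2}}\Big]\,dx\,ds.
\end{multline}

In addition, for every $T\in[0,\infty)$,
\begin{multline}\label{est}
E\sup_{t\leq\tau\wedge T}\|u_{t}\|^{p}\leq2E\|u_{0}\|^{p}
+NT^{p-1}\|f^{0}\|^{p}_{\bL_{p}(\tau)}\\
+NT^{(p-2)/2}\Big(\sum_{i=1}^{d}\|f^{i}\|^{p}_{\bL_{p}(\tau)}
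+\|g\|^{p}_{\bL_{p}(\tau)}+\|Du\|^{p}_{\bL_{p}(\tau)}\Big).
\end{multline}
\end{theorem}

The proof is in Section \ref{sec proof} and uses one lemma from each of
Sections \ref{sec aux}--\ref{sec finite}.

It is convenient to name the integrands in \eqref{ito}. Let
$X=W^{1}_{p}\times L_{p}\times L_{p}$ be the Banach space of triples
$z=(v,f,g)$, where $f=(f^{0},\dots,f^{d})$ and $g$ is
$\ell_{2}$-valued. Put
\begin{align*}
A(z)&=p\int_{\bR^{d}}|v|^{p-2}\Big[vf^{0}-(p-1)f^{i}D_{i}v
+\frac{p-1}{2}|g|^{2}_{\ell_{2}}\Big]\,dx,\\
B(z)&=p\int_{\bR^{d}}|v|^{p-2}vg\,dx\in\ell_{2}.
\end{align*}
The triple $z_{t}=(u_{t},f_{t},g_{t})$ is in $X$ for almost all
$(\omega,t)$ with $t\leq\tau$, and \eqref{ito} says that
$d\|u_{t}\|^{p}=A(z_{t})\,dt+B^{k}(z_{t})\,dw^{k}_{t}$.
In this notation the energy estimate of \cite{Kr10} reads as follows.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main},
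$$
EI_{\tau<\infty}\|u_{\tau}\|^{p}\leq E\|u_{0}\|^{p}
+E\int_{0}^{\tau}A(z_{t})\,dt,
$$
and the two sides are equal for bounded $\tau$.
\end{corollary}

\section{Auxiliary results}\label{sec aux}

From stochastic calculus we use It\^o's formula for $C^{2}$ functions
of continuous semimartingales in a Euclidean space and the following
textbook facts (see \cite[Chapter IV]{RY}). If $b_{t}$ is a predictable
$\ell_{2}$-valued process, almost surely locally square integrable in
$t$, then $M_{t}=\int_{0}^{t}b^{k}_{s}\,dw^{k}_{s}$ is a real continuous
local martingale with
$\langle M\rangle_{t}=\int_{0}^{t}|b_{s}|^{2}_{\ell_{2}}\,ds$.
It obeys the Burkholder--Davis--Gundy inequalities
\begin{equation}\label{bdg}
E\sup_{t\leq T}|M_{t}|^{r}\leq NE\langle M\rangle_{T}^{r/2},
\quad r=1,p.
\end{equation}
For a sequence $M^{n}$ of such integrals,
$\langle M^{n}\rangle_{T}\to0$ in probability implies that
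$M^{n}_{T}\to0$ in probability.

\begin{lemma}\label{lemma AB}
The maps $A:X\to\bR$ and $B:X\to\ell_{2}$ are continuous. With
$G(z)=\|Dv\|+\sum_{i=1}^{d}\|f^{i}\|+\|g\|$ we have
\begin{equation}\label{AB}
\begin{gathered}
|A(z)|\leq p\|v\|^{p-1}\|f^{0}\|+p^{2}\|v\|^{p-2}G^{2}(z),\\
|B(z)|_{\ell_{2}}\leq p\|v\|^{p-1}\|g\|.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The bounds follow from H\"older's inequality. Any convergent sequence
in $X$ has a subsequence along which $v,Dv,f,g$ converge almost
everywhere and are dominated by one function $H\in L_{p}$. Along it,
the integrands defining $A$ and $B$ converge almost everywhere and are
dominated by $NH^{p}$. Hence the integrals converge, and continuity
follows.
\end{proof}

\section{Approximating $L_{p}$ functions}\label{sec approx}

Fix $\eta\in C^{\infty}_{0}$ supported in $\{|x|<1/2\}$ with
$0\leq\eta\leq1$ and $\eta(0)=1$. For $n=1,2,\dots$ set
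\begin{gather*}
\eta_{n}(x)=\eta(x/n),\qquad
Q_{n}(x)=\pi^{-d/2}n^{d}\big(1-|x|^{2}/n^{2}\big)^{n^{4}},\\
K_{n}(x,y)=\eta_{n}(x)Q_{n}(x-y)\eta_{n}(y),
\end{gather*}
and for any distribution $h$ define
$$
S_{n}h(x)=(h,K_{n}(x,\cdot)),\qquad
R_{ni}h=D_{i}S_{n}h-S_{n}D_{i}h.
$$
Expanding the polynomial $Q_{n}(x-y)$ into monomials, we see that
\begin{equation}\label{rank}
S_{n}h=\sum_{\alpha}(h,\phi_{\alpha})\psi_{\alpha},
\end{equation}
where the sum is finite and the functions
$\phi_{\alpha},\psi_{\alpha}\in C^{\infty}_{0}$ depend on $n$ but not
on~$h$.

\begin{lemma}\label{lemma S}
For any real- or $\ell_{2}$-valued $h\in L_{p}$,
$$
\|S_{n}h\|\leq\|h\|,\qquad\lim_{n\to\infty}\|S_{n}h-h\|=0,\qquad
\|R_{ni}h\|\leq Nn^{-1}\|h\|.
$$
\end{lemma}

\begin{proof}
Any $x,y$ in the support of $\eta_{n}$ satisfy $|x-y|<n$. Therefore
$S_{n}h=\eta_{n}J_{n}(\eta_{n}h)$, where $J_{n}$ is the convolution
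with $Q_{n}I_{|x|<n}$, that is,
$$
J_{n}h(x)=\int_{\bR^{d}}\rho_{n}(y)h(x-y/n)\,dy,\qquad
\rho_{n}(y)=\pi^{-d/2}\big(1-|y|^{2}/n^{4}\big)_{+}^{n^{4}}.
$$
The function $\rho(y)=\pi^{-d/2}e^{-|y|^{2}}$ has unit integral,
$0\leq\rho_{n}\leq\rho$, and $\rho_{n}\to\rho$ pointwise. By
Minkowski's inequality $\|J_{n}h\|\leq\|h\|$ and
$$
\|J_{n}h-h\|\leq\int_{\bR^{d}}\rho(y)\|h(\cdot-y/n)-h\|\,dy
+\|h\|\int_{\bR^{d}}(\rho-\rho_{n})\,dy,
$$
which tends to zero by dominated convergence. Thus $S_{n}$ is a product
of three contractions of $L_{p}$, each converging strongly to the
identity. This gives the first two assertions.

The kernel of $R_{ni}$ is
$(\partial/\partial x^{i}+\partial/\partial y^{i})K_{n}(x,y)$, and this
differential operator annihilates $Q_{n}(x-y)$. Hence
$$
R_{ni}h=(D_{i}\eta_{n})J_{n}(\eta_{n}h)+\eta_{n}J_{n}(hD_{i}\eta_{n}),
$$
and the third assertion follows from $|D_{i}\eta_{n}|\leq N/n$.
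\end{proof}

\section{It\^o's formula in the finite-dimensional case}
\label{sec finite}

\begin{lemma}\label{lemma finite}
Theorem \ref{main} is true if all values of $u_{t}$, $f^{j}_{t}$, and
$g^{k}_{t}$ lie in a fixed finite-dimensional subspace $V$ of
$C^{\infty}_{0}$. The constant $N$ in \eqref{est} does not depend
on~$V$.
\end{lemma}

\begin{proof}
Enlarge $V$ so that it also contains the values of $D_{i}f^{i}_{t}$,
and take an $L_{2}$-orthonormal basis $e_{1},\dots,e_{m}$ of $V$. We sum
over repeated $\alpha=1,\dots,m$. By \eqref{weak} the coordinates
$\xi^{\alpha}_{t}=(u_{t\wedge\tau},e_{\alpha})$ are continuous
semimartingales. Since $u_{t\wedge\tau}=\xi^{\alpha}_{t}e_{\alpha}$, we
have (i).

The function $|r|^{p}$ is in $C^{2}(\bR)$, and the $e_{\alpha}$ are
bounded and compactly supported. So
$F(\xi)=\|\xi^{\alpha}e_{\alpha}\|^{p}$ is in $C^{2}(\bR^{m})$ and, with
$v=\xi^{\alpha}e_{\alpha}$,
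$$
F_{\xi^{\alpha}}=p\int_{\bR^{d}}|v|^{p-2}ve_{\alpha}\,dx,\qquad
F_{\xi^{\alpha}\xi^{\beta}}
=p(p-1)\int_{\bR^{d}}|v|^{p-2}e_{\alpha}e_{\beta}\,dx.
$$
Apply It\^o's formula to $F(\xi_{t})$ and use that
$(h,e_{\alpha})e_{\alpha}=h$ for $h\in V$. For $t\leq\tau$ we get
\begin{multline*}
d\|u_{t}\|^{p}=B^{k}(z_{t})\,dw^{k}_{t}\\
+p\int_{\bR^{d}}|u_{t}|^{p-2}\Big[u_{t}(D_{i}f^{i}_{t}+f^{0}_{t})
+\frac{p-1}{2}|g_{t}|^{2}_{\ell_{2}}\Big]\,dx\,dt.
\end{multline*}
Here $|u_{t}|^{p-2}u_{t}$ is a compactly supported $C^{1}$ function of
$x$ with gradient $(p-1)|u_{t}|^{p-2}Du_{t}$. Integration by parts
yields (ii).

To prove \eqref{est}, put $\sigma=\tau\wedge T$ and
$$
Y=\sup_{t\leq\sigma}\|u_{t}\|,\qquad
Z=\int_{0}^{\sigma}\|f^{0}_{t}\|\,dt
+\Big(\int_{0}^{\sigma}G^{2}(z_{t})\,dt\Big)^{1/2}.
$$
Equation \eqref{weak}, H\"older's inequality, and \eqref{bdg} with
$r=p$ show that $E\sup_{t\leq T}|\xi^{\alpha}_{t}|^{p}<\infty$ for each
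$\alpha$. Thus $EY^{p}<\infty$. By \eqref{AB},
$$
\int_{0}^{\sigma}|A(z_{t})|\,dt\leq pY^{p-1}Z+p^{2}Y^{p-2}Z^{2},\qquad
\int_{0}^{\sigma}|B(z_{t})|^{2}_{\ell_{2}}\,dt\leq(pY^{p-1}Z)^{2}.
$$
Now \eqref{ito}, \eqref{bdg} with $r=1$, and Young's inequality give
\begin{align*}
EY^{p}&\leq E\|u_{0}\|^{p}+NE(Y^{p-1}Z+Y^{p-2}Z^{2})\\
&\leq E\|u_{0}\|^{p}+\tfrac12EY^{p}+NEZ^{p}.
\end{align*}
Hence $EY^{p}\leq2E\|u_{0}\|^{p}+NEZ^{p}$. This implies \eqref{est},
because by H\"older's inequality
\[
Z^{p}\leq NT^{p-1}\int_{0}^{\sigma}\|f^{0}_{t}\|^{p}\,dt
+NT^{(p-2)/2}\int_{0}^{\sigma}G^{p}(z_{t})\,dt.\qedhere
\]
\end{proof}

\section{Proof of Theorem \protect\ref{main}
and Corollary \protect\ref{cor}}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $z^{n}=(u^{n},f^{n},g^{n})$ by
$$
u^{n}=S_{n}u,\qquad g^{nk}=S_{n}g^{k},\qquad
f^{ni}=S_{n}f^{i},\qquad f^{n0}=S_{n}f^{0}-R_{ni}f^{i},
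$$
where, as before, $i$ runs from $1$ to $d$. By the definition of
$R_{ni}$,
\begin{equation}\label{comm}
S_{n}(D_{i}f^{i}+f^{0})=D_{i}f^{ni}+f^{n0},\qquad
D_{i}u^{n}=S_{n}D_{i}u+R_{ni}u.
\end{equation}
Given $\varphi\in C^{\infty}_{0}$, write \eqref{weak} for the test
function $\sum_{\alpha}(\psi_{\alpha},\varphi)\phi_{\alpha}$. By
\eqref{rank}, the value of any distribution $h$ on this function is
$(S_{n}h,\varphi)$. So the first identity in \eqref{comm} shows that
$u^{n},f^{n},g^{n}$ satisfy \eqref{eq} for $t\leq\tau$.

The second identity and Lemma \ref{lemma S} show that, whenever
$z_{t}\in X$,
\begin{equation}\label{conv}
\|z^{n}_{t}\|_{X}\leq N\|z_{t}\|_{X},\qquad
\|z^{n}_{t}-z_{t}\|_{X}\to0.
\end{equation}
The same lemma applies to $u_{0}$, and by dominated convergence
\begin{equation}\label{data}
E\|u^{n}_{0}-u_{0}\|^{p}
+E\int_{0}^{\tau}\|z^{n}_{t}-z_{t}\|^{p}_{X}\,dt\to0.
\end{equation}
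For each $n$, all values of $u^{n},f^{nj},g^{nk}$ lie in the span of
the finitely many functions $\psi_{\alpha},D_{i}\psi_{\alpha}$.
Therefore Lemma \ref{lemma finite} applies to $z^{n}$ and, by
linearity, to $z^{n}-z^{m}$.

We first prove (i). Estimate \eqref{est} for $z^{n}-z^{m}$ and
\eqref{data} imply that, for every $T<\infty$,
$$
E\sup_{t\leq\tau\wedge T}\|u^{n}_{t}-u^{m}_{t}\|^{p}\to0
\quad\text{as }n,m\to\infty.
$$
Hence a subsequence of $u^{n}_{t\wedge\tau}$ converges in $L_{p}$,
almost surely uniformly on bounded time intervals, to a continuous
adapted $L_{p}$-valued process $v_{t}=v_{t\wedge\tau}$. Almost surely,
$u_{t}\in L_{p}$ for $t=0$ and for almost all $t\in(0,\tau)$, and for
these $t$ Lemma \ref{lemma S} gives $v_{t}=u_{t}$. For
$\varphi\in C^{\infty}_{0}$ the process $(u_{t\wedge\tau},\varphi)$ is
almost surely continuous by \eqref{weak}, so almost surely it equals
$(v_{t},\varphi)$ for all $t$. Letting $\varphi$ run through a countable
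set that is dense in the usual topology of $C^{\infty}_{0}$, we conclude
that almost surely $u_{t\wedge\tau}=v_{t}$ for all $t$. This is (i).
Estimate \eqref{est} now passes from $u^{n}$ to $u$ by Fatou's lemma and
\eqref{data}.

It remains to prove (ii). Fix $t<\infty$. By \eqref{AB}, \eqref{conv},
and Lemma \ref{lemma S},
$$
|A(z^{n}_{s})|\leq N\|z_{s}\|^{p}_{X},\qquad
|B(z^{n}_{s})|^{2}_{\ell_{2}}\leq p^{2}\|u_{s}\|^{2p-2}\|g_{s}\|^{2}.
$$
Almost surely both majorants are integrable over $(0,t\wedge\tau)$, the
second one because $\|u_{s}\|$ is bounded there by (i). So \eqref{conv},
the continuity of $A$ and $B$, and dominated convergence yield
$$
\int_{0}^{t\wedge\tau}\big(|A(z^{n}_{s})-A(z_{s})|
+|B(z^{n}_{s})-B(z_{s})|^{2}_{\ell_{2}}\big)\,ds\to0
\quad\text{(a.s.)}.
$$
Also $u^{n}_{t\wedge\tau}\to u_{t\wedge\tau}$ and $u^{n}_{0}\to u_{0}$
in $L_{p}$ (a.s.). Thus each term of \eqref{ito} written for $z^{n}$
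converges in probability to the corresponding term for $z$, and
\eqref{ito} holds almost surely for our $t$. Its two sides are almost
surely continuous in $t$, so one event of probability one serves for
all~$t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{AB} we have $E\int_{0}^{\tau}|A(z_{t})|\,dt<\infty$. Let
$M_{t}$ be the stochastic integral in \eqref{ito}, and define $Y,Z$ as
in Section \ref{sec finite}. Then \eqref{bdg}, \eqref{AB}, and
\eqref{est} give $E\sup_{t\leq T}|M_{t}|\leq NE(Y^{p-1}Z)<\infty$.
Hence $M$ is a martingale and
$$
E\|u_{T\wedge\tau}\|^{p}=E\|u_{0}\|^{p}
+E\int_{0}^{T\wedge\tau}A(z_{t})\,dt.
$$
For bounded $\tau$ take $T\geq\tau$. In general, let $T\to\infty$ and
apply Fatou's lemma.
\end{proof}

\end{document}
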